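\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sz}{{}^2\mathrm{B}_2}
\newcommand{\Ree}{{}^2\mathrm{G}_2}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bI}{\mathbf I}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title{On commuting graphs of finite groups with trivial centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

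\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the non-central elements of $G$ as its vertices, two of them being adjacent when they commute. Distances in this graph go back to Brauer and Fowler \cite{BF}, and they play a central role in the work of Segev and Seitz \cite{SS} on the Margulis--Platonov conjecture. Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs have bounded diameter. Giudici and Parker \cite{GP} disproved this with a family of $2$-groups.

For groups with trivial centre there is a bound, and the problem is to find its value. Parker \cite{P} proved that for soluble groups the largest possible diameter is $8$. Morgan and Parker \cite{MP} proved that in general each connected component has diameter at most $10$. As far as we know, the gap between these numbers has not been narrowed since. We show that $10$ never occurs and that, apart from finitely many groups, the answer is $8$.

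\begin{theorem}\label{main}
Let $G$ be a finite group with trivial centre. Every connected component of $\Gamma(G)$ has diameter at most $9$ and, with at most finitely many exceptions for $G$, at most $8$. Diameter $8$ occurs for infinitely many almost simple groups.
\end{theorem}

The proof has a group theoretic part and a geometric part. The first locates the possible exceptions.

\begin{theorem}\label{groups}
Let $G$ be a finite group with trivial centre, and suppose that a component of $\Gamma(G)$ has diameter greater than $8$. Then its diameter is $9$, and either $G\cong \mathrm J_3$, or $F^*(G)$ is a simple group $\Sz(q)$ or $\Ree(q)$ and $G\ne F^*(G)$.
\end{theorem}

The second deals with the two remaining families.

\begin{theorem}\label{geometry}
If $q$ is large enough and $F^*(G)\cong\Sz(q)$ or $\Ree(q)$, then every component of $\Gamma(G)$ has diameter at most $8$. Equality holds for some component when $G=\Aut(\Sz(2^r))$ and $r$ is a large prime congruent to $3$ modulo $8$.
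\end{theorem}

Our strategy for Theorem~\ref{groups} has a parallel in the paper of Parker and Stroth \cite{PS} on strongly $p$-embedded subgroups, although none of their theorems is needed. They play a subgroup which contains the centralizers of its elements of odd prime order $p$ against the centralizers of involutions, using fusion and transfer. We also compare such centralizers, while counting steps. If the elements of odd prime order near $x$ reach no large centralizer quickly, then their centralizers are trapped in the normalizer of a single abelian subgroup, and $x$ lies in a small component. Measuring distances from the involutions is the method of \cite{MP}, and the use of Frobenius complements comes from \cite{P}. The saving over \cite{MP} comes mainly from Lemmas~\ref{core}, \ref{torus} and \ref{fitting}.

Our methods do not remove the finitely many possible exceptions, and we know of no actual exception. In a Suzuki group, finding a path of length $8$ can amount to finding a rational point on a certain surface. We obtain such points from an estimate of Lang--Weil type, which says nothing about small fields, and we have not computed how large $q$ must be.

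Section 2 contains the general lemmas. Theorems~\ref{groups} and \ref{geometry} are proved in Sections 3 and 4. The classification of the finite simple groups is used only when $G$ is almost simple. Group theoretic notation follows \cite{Asch,Atlas}. We write $d$ for distance in $\Gamma(G)$ and $\cI$ for the set of involutions of $G$. The word \emph{component} always refers to the graph.

\section{Preliminaries}

Throughout, $G$ is a non-trivial finite group with $Z(G)=1$. Note that an inner vertex of a path may be replaced by any non-trivial power of itself. The first lemma is from \cite{BF}.

\begin{lemma}\label{BFlemma}
Let $t,t'\in\cI$. If $tt'$ has even order, then $d(t,t')\le2$. If $G$ has more than one class of involutions, then $d(t,t')\le 3$.
\end{lemma}

\begin{proof}
The first statement holds because $Z(\langle t,t'\rangle)\neq1$. Suppose that every involution commuting with $t$ is conjugate to $t$. Then $t$ is $2$-central, so every involution commutes with a conjugate of $t$ and there is only one class. Thus, if there are two classes, $t$ commutes with an involution not conjugate to $t'$, and the first statement applies.
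\end{proof}

Let $S$ be normal in $G$. We call a non-empty $S$-invariant subset $\cC$ of $G^\#$ a \emph{core} if $d(c,c')\le 2$ and $|C_S(c)|$ is even for all $c,c'\in\cC$.

\begin{lemma}\label{core}
Let $\cC$ be a core. Any two elements of
$$\{x\in G^\#\mid d(x,\cI)\le 2\text{ or }d(x,\cC)\le3\}$$
are at distance at most $8$.
\end{lemma}

\begin{proof}
It suffices to show that $d(t,c)\le3$ and $d(t,t')\le4$ for $t,t'\in\cI$ and $c\in\cC$. Choose an involution $s\in C_S(c)$. If $st$ has even order, then $d(t,s)\le2$. Otherwise $t$ is conjugate to $s$ in $\langle s,t\rangle$, this subgroup lies in $S$, and so $t$ commutes with a member of $\cC$. In both cases $d(t,c)\le3$. If $t$ or $t'$ commutes with a member of $\cC$, this gives $d(t,t')\le4$. If neither does, both are within distance $2$ of $s$.
\end{proof}

\begin{lemma}\label{fpf}
The following hold.
\begin{enumerate}
\item A Frobenius complement of odd order has cyclic Sylow subgroups, and its elements of prime order generate a cyclic group.
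\item Let $p,\ell,r$ be distinct primes with $r$ odd. Let $y$ have order $r$ and normalize an $\ell$-group $Q$, and let $V$ be a faithful $\GF(p)Q\langle y\rangle$-module with $C_V(y)=0$. If $\ell$ is odd or $Q$ is abelian, then $[Q,y]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapter 6]{Isaacs} and \cite[36.2]{Asch}.
\end{proof}

When $S$ is a simple group of Lie type in characteristic $p$, we write $S=O^{p'}(\wh S)$ with $\wh S=\bG^\sigma$, where $\bG$ is an adjoint simple algebraic group and $\sigma$ is a Steinberg endomorphism. The Tits group is treated with the sporadic groups. A \emph{long root element} is a non-trivial element of $S$ in the highest root subgroup of a $\sigma$-stable Borel subgroup. For the Suzuki and Ree groups we use the centre of the unipotent radical instead. Each $p$-element of $S$ commutes with a long root element. A semisimple element is \emph{regular} if its connected centralizer is a torus.

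By \cite[Section 2.5]{GLS3}, a subgroup of odd prime order $\ell$ in $\Aut(S)/\wh S$ is generated by the image of either a Steinberg endomorphism $\sigma_0$ with $\sigma_0^\ell=\sigma$, or a triality automorphism of $\bG$ commuting with $\sigma$. An element of odd prime order in $\Aut(S)\setminus\wh S$ centralizes a non-trivial $p$-element of $S$ \cite[Sections 4.7 and 4.9]{GLS3}.

\begin{lemma}\label{torus}
Let $y\in\wh S$ be regular semisimple, and put $\bT=C_\bG(y)^\circ$. Let $\ell$ be an odd prime and let $g\in\Aut(S)\setminus\wh S$ be an $\ell$-element centralizing $y$ with $g^\ell\in\bT$. Suppose that $g^\ell=1$ or that $\ell$ does not divide $|\wh S:S|$. Then some $\gamma\in S\langle g\rangle\setminus\wh S$ commutes with $y$ and with a long root element. Unless $\bG$ has type $\mathrm D_4$, we may choose $\gamma$ of order $\ell$.
\end{lemma}

\begin{proof}
Replacing $g$ by another generator of $\langle g\rangle$, we extend it to $\bG$ as the product of an element of $\wh S$ with $\sigma_0$ or with a triality. It fixes $y$ and so stabilizes $\bT$. We first find a suitable $\ell$-element $\gamma$ in $\bT^\sigma g$.

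In the first case, as endomorphisms of $\bG$, we have $g^\ell=\tau\sigma$ with $\tau\in\bT^\sigma$ fixed by $g$. Let $N=1+g+\dots+g^{\ell-1}$, acting on $\bT$. As $(g-1)N=\sigma-1$, the map $N$ is surjective. Choose $u$ with $N(u)=\tau^{-1}$, taking $u=1$ if $\tau=1$. Then $u\in\bT^\sigma$, and $\gamma=ug$ satisfies $\gamma^\ell=\sigma$. Thus $\gamma$ has order $\ell$ on $S$. It is a Steinberg endomorphism, and a $\gamma$-stable Borel subgroup provides a long root element of $S$ fixed by $\gamma$.

In the second case $g$ acts on the root system as an element of order $3$ in $W(\mathrm F_4)\setminus W(\mathrm D_4)$. Such an element either fixes no non-zero vector, or its fixed roots form a Levi subsystem of type $\mathrm A_2$. The former gives $y^3=1$, which is impossible for a regular element because $\mathrm D_4$ contains $\mathrm A_3$. So the fixed roots define a $\sigma$-stable subgroup $\mathbf L$ of type $\mathrm A_2$. The elements of $\bT g$ centralizing $\mathbf L$ form a $\sigma$-stable coset of $Z(\mathbf L\bT)$, which is connected as $\bG$ is adjoint. By the Lang--Steinberg theorem this coset has a $\sigma$-fixed point. We take $\gamma$ to be its $3$-part.

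If $\gamma=g$, we are done. Otherwise $\ell$ does not divide $|\wh S:S|$. Since $\wh S=S\bT^\sigma$, Sylow's theorem in $\wh S\langle g\rangle/S$ shows that a $\bT^\sigma$-conjugate of $\gamma$ lies in $S\langle g\rangle$.
\end{proof}

The last result of this section is needed only for Theorem~\ref{geometry}.

\begin{proposition}\label{LW}
Let $\bG$ be $\mathrm{Sp}_4$ in characteristic $2$ or $\mathrm G_2$ in characteristic $3$, with a fixed matrix representation, and let $\bG^\sigma=\Sz(q)$ or $\Ree(q)$. Let $Y\subseteq\bG\times\bG$ be defined by at most $c$ equations and one inequation, all of degree at most $c$. If $q$ is large enough in terms of $c$, then each $\sigma$-stable irreducible component of $Y$ has a $\sigma$-fixed point.
\end{proposition}

\begin{proof}
Write $\phi_Q$ for the $Q$th power map. Hrushovski's twisted Lang--Weil estimate \cite[Theorem 1.1]{H} (see also \cite{SV}) includes the following statement. Let $X$ be an irreducible affine variety and let $D\subseteq X\times\phi_Q(X)$ be an irreducible subvariety whose projections are dominant and quasi-finite. If $Q$ is large in terms of the ambient dimension and the degrees of $X$ and $D$, then $D$ contains a point $(v,\phi_Q(v))$.

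We have $q=p^f$ and $\sigma=\psi^f$, where $f$ is odd and $\psi$ is a fixed bijective endomorphism with $\psi^2=\phi_p$. Put $Q=p^{(f+1)/2}$. Then $\sigma(v)=v$ if and only if $\psi(v)=\phi_Q(v)$. So we take $X$ to be the given irreducible component and $D$ to be the graph of $\psi$ on $X$.
\end{proof}

\section{The proof of Theorem~\ref{groups}}

We begin by reducing to almost simple groups.

\begin{lemma}\label{fitting}
If $F^*(G)=F(G)$, then every component has diameter at most $8$.
\end{lemma}

\begin{proof}
Put $F=F(G)$. As $Z(F)\ne1$, two elements within distance $3$ of $F^\#$ are at distance at most $8$. We assume that $d(x,F^\#)\ge4$ and show that the component of $x$ has diameter at most $3$. Call $g$ \emph{free} if $C_F(g)=1$. Every element within distance $2$ of $x$ is free.

Suppose that some involution $t$ is free. Then $t$ inverts $F$ and, as $C_G(F)\le F$, the coset $tF$ is central in $G/F$. Hence $C=C_G(t)$ is a complement to $F$. All elements of $xF$ are conjugate to $x$, so we may assume that $x\in C$. Now all of $C^\#$ is within distance $2$ of $x$. Therefore $G$ is a Frobenius group with complement $C$, and $C^\#$ is a component of diameter at most $2$.

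So assume that no involution is free. If $y\in C_G(x)$ has prime order, then $C_G(y)$ is a Frobenius complement of odd order. Let $A(y)$ be the cyclic group generated by its elements of prime order. If two such elements $y$ and $z$ commute, then $A(y)\le C_G(z)$ and $A(z)\le C_G(y)$, whence $A(y)=A(z)$. In particular, $A=A(y)$ is the same for all $y\in\langle x\rangle$ of prime order. Suppose that $x$ centralizes $A$. Then $A(z)=A$ for every $z\in A$ of prime order. So every vertex in the component of $x$ has a power in $A^\#$, and the diameter is at most $3$.

We may therefore assume that, for some prime $r$, the $r$-part $x_r$ of $x$ does not centralize $A$. Let $y\in\langle x_r\rangle$ have order $r$ and let $R$ be a Sylow $r$-subgroup of $G$ containing $x_r$. As $C_R(y)$ is cyclic, $y\in Z(R)$ and $R$ is cyclic. Put $H=N_G(\langle y\rangle)$. Then $H$ normalizes $A$, so $H'$ centralizes $A$ and $R\not\le H'$. Since $N_G(R)\le H$, it follows that $N_G(R)=C_G(R)$. By Burnside's transfer theorem, $G$ has a normal $r$-complement $K$.

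Let $V$ be a chief factor of $G$ inside $F$ and put $\ov G=G/C_G(V)$. As $y$ is free, $V$ is a $p$-group with $p\ne r$, and $C_V(y)=0$. For each prime $\ell$ choose a $y$-invariant Sylow $\ell$-subgroup $Q_\ell$ of $K$. By Lemma~\ref{fpf} (ii), $y$ centralizes $\ov{Q_\ell}$ for odd $\ell\neq p$. If $p\ne2$, the same lemma applied to $Z(\ov{Q_2})$ gives $\ov{Q_2}=1$, because $C_{Q_2}(y)=1$. Hence $\ov K=C_{\ov K}(y)\ov{Q_p}$, and so $[\ov K,y]\le O_p(\ov G)=1$. Thus $[G,y]$ centralizes every such $V$. Since $C_G(F)\le F$, this gives $[G,y]\le F$. Therefore $G=FC_G(y)$ is a Frobenius group, and the component $C_G(y)^\#$ of $x$ has diameter at most $2$.
\end{proof}

\begin{lemma}\label{layer}
If $E(G)\ne1$ and $F^*(G)$ is not simple, then $\Gamma(G)$ has diameter at most $7$.
\end{lemma}

\begin{proof}
The group $N=F^*(G)$ either has non-trivial centre or is a proper direct product. So two elements of $N^\#$ are at distance at most $3$. As $N$ is not nilpotent, Thompson's theorem on fixed-point-free automorphisms shows that each element of prime order in $G$ commutes with an element of $N^\#$.
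\end{proof}

For the rest of the paper we may assume the following.

\begin{hypothesis}
$S$ is a non-abelian simple group and $S\le G\le\Aut(S)$.
\end{hypothesis}

\begin{lemma}\label{alt}
If $S\cong\Alt(n)$ with $n\ge8$, then every component has diameter at most $8$.
\end{lemma}

\begin{proof}
The $3$-cycles form a core $\cC$. Suppose that $d(x,\cI)\ge3$ and let $y\in\langle x\rangle$ have prime order. Then $|C_G(y)|$ is odd. If a non-trivial cycle of $y$ fixes at least three points, then $d(x,\cC)\le3$. Otherwise $y$ is a single cycle, $C_G(y)=\langle y\rangle$, and the component of $x$ is complete. Now use Lemma~\ref{core}.
\end{proof}

\begin{lemma}\label{small}
Suppose that $S$ is sporadic, $\Alt(7)$ or ${}^2\mathrm F_4(2)'$, or that $S=\PSL_3(4)$ and $\PGL_3(4)\not\le G$. Then every component has diameter at most $8$, or $G\cong\mathrm J_3$ and the diameters are at most $9$.
\end{lemma}

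\begin{proof}
By \cite{Atlas}, $G$ has more than one class of involutions unless $S$ is one of
$$\Alt(7),\ \PSL_3(4),\ \mathrm M_{11},\ \mathrm M_{22},\ \mathrm M_{23},\ \mathrm J_1,\ \mathrm J_3,\ \mathrm{McL},\ \mathrm{O'N},\ \mathrm{Ly},\ \mathrm{Th}.$$
In these groups the graph induced on the involutions has diameter at most $4$, and in $\mathrm J_3$ it has diameter $3$. For $\PSL_3(4)$, join two elations through elations whose axis contains both centres. For the others see \cite{BBHR,BBPRsym}. With Lemma~\ref{BFlemma}, it follows that two elements within distance $2$ of $\cI$ are at distance at most $8$.

Suppose that $d(x,\cI)\ge3$ and let $y\in\langle x\rangle$ have prime order. As $G/S$ is a $2$-group, $C=C_G(y)$ is an odd order subgroup of $S$. If $|C|$ is prime or $S=\PSL_3(4)$, then $C$ is the centralizer in $S$ of each of its non-trivial elements, and $C^\#$ is a complete component. By \cite{Atlas}, the other possibilities for $(S,|C|)$ are
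\begin{gather*}
(\Alt(7),9),\ (\mathrm{HS},25),\ (\mathrm{McL},25),\ (\mathrm{O'N},49),\\
(\mathrm M_{23},15),\ (\mathrm{Ly},33),\ (\mathrm{Th},39),\ (\mathrm M,87),\\
(\mathrm{He},1029),\ (\mathrm J_3,243).
\end{gather*}
In the first two rows $C$ is abelian and contains a non-trivial element with centralizer of even order. This element is central in a Sylow subgroup in the first row, and has order $3$ in the second. In $\mathrm{He}$, the element $x$ has order $7$ or $21$, so it commutes with an element of order $3$, and these have centralizers of even order. All these cases contradict $d(x,\cI)\ge3$.

Hence $S=\mathrm J_3$. Here $y$ commutes with an element of class $3A$, whose centralizer has order $1080$. So $d(x,\cI)=3$ and $x$ has order $9$. In $\Aut(\mathrm J_3)$ elements of order $9$ commute with involutions. Thus $G=S$, and the distances are at most $3+3+3$.
\end{proof}

In the next two lemmas $S$ is of Lie type and is not $\PSL_2(q)$, $\Sz(q)$ or $\Ree(q)$. We also exclude $\PSL_3(2)\cong\PSL_2(7)$, and we assume that $G\ge\PGL_3(4)$ if $S=\PSL_3(4)$.

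Suppose that $S=\PSL_n^\epsilon(q)$, where $\epsilon=1$ for linear and $\epsilon=-1$ for unitary groups. Then $\cC$ denotes the set of elements of $G\cap\wh S$ represented by matrices $m$ with $m-1$ of rank one. These are the transvections and the homologies. When $n=3$, our exclusions ensure that $G$ contains homologies with every centre and axis which occur in $\wh S$. For the other types, $\cC$ denotes the set of long root elements.

\begin{lemma}\label{rootcore}
$\cC$ is a core.
\end{lemma}

\begin{proof}
A long root element is an involution if $p=2$. If $p$ is odd, it commutes with the centre of a long root $\SL_2$, which is non-trivial as $\bG$ does not have type $\mathrm A_1$. A homology centralizes a subgroup $\SL_2(q)$. So $|C_S(c)|$ is even for $c\in\cC$.

Let $c,c'\in\cC$. In the linear and unitary groups, a transvection or homology whose centre lies on the axes of $c$ and $c'$, and whose axis contains their centres, commutes with both. There is such a transvection if $n\ge4$, and such a transvection or homology in $G$ if $n=3$. In ${}^2\mathrm F_4(q)$ we have $|C_S(c)|=q^{10}|\Sz(q)|>|S|^{1/2}$, so $C_S(c)\cap C_S(c')\ne1$.

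In the remaining groups, $c$ and $c'$ lie in root subgroups for $\sigma$-fixed long roots $\alpha$ and $\beta$ of a common $\sigma$-stable maximal torus. If $\beta\ne-\alpha$, then $\langle c,c'\rangle$ is a $p$-group and so has non-trivial centre. If $\beta=-\alpha$, the roots orthogonal to $\alpha$ define a non-trivial $\sigma$-stable semisimple subgroup centralizing $c$ and $c'$. This subgroup contains non-trivial $p$-elements of $S$.
\end{proof}

\begin{lemma}\label{lie}
If $d(x,\cI)\ge3$ and $d(x,\cC)\ge4$, then the component of $x$ is complete. Consequently every component has diameter at most $8$.
\end{lemma}

\begin{proof}
Let $y\in C_G(x)$ have prime order $r$. Then $|C_G(y)|$ is odd and $C_S(y)$ is a $p'$-group. Hence $y$ lies in $\wh S$ and is regular semisimple.

We claim that $r$ does not divide $|\wh S:S|$. Suppose that it does. An element of order $3$ in $\mathrm E_6$ is not regular, so $S=\PSL^\epsilon_n(q)$ with $r$ dividing $(n,q-\epsilon)$. Regularity forces $r=n$. Let $\omega$ be a primitive $n$th root of unity and let $z\in S$ be the image of $\mathrm{diag}(1,\omega,\dots,\omega^{n-1})$, using an orthonormal basis if $\epsilon=-1$.

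If $y\notin S$, then $G\ge\wh S$, and $y$ is conjugate to the image of a monomial matrix which shifts the coordinates cyclically. This image commutes with $z$, and $z$ commutes with a homology in $G$. If $y\in S$, then $y$ is $\wh S$-conjugate to $z$. For $n=3$, the element $z$ commutes with a homology in $G$. For $n\ge5$, it commutes with the image of $\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$, which commutes with a transvection. In every case $d(y,\cC)\le2$, a contradiction. This proves the claim.

Now take $y\in\langle x\rangle$ of prime order, and put $\bT=C_\bG(y)^\circ$ and $T=\bT\cap G$. Assume that the component of $x$ is not complete. If $x\notin T$, choose a prime $\ell$ and an $\ell$-element $g\in\langle x\rangle\setminus T$ with $g^\ell\in T$. If $x\in T$, then some element of prime order in $T$ has centralizer larger than $T$. It is regular by the first paragraph, so we may rename it $y$, and we choose an $\ell$-element $g\in C_G(y)\setminus T$ with $g^\ell\in T$. In both cases $\ell$ is odd and $g^\ell$ commutes with $x$.

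The group $C_\bG(y)/\bT$ has exponent dividing the order of $y$. It embeds $\sigma$-equivariantly in the centre of the simply connected cover of $\bG$ (see \cite[Proposition 14.20]{MT}), and this centre has $|\wh S:S|$ fixed points. So the claim gives $g\notin\wh S$. Applied to the elements of $\langle g^\ell\rangle$, the claim also shows that $g^\ell=1$ or $\ell$ does not divide $|\wh S:S|$. Lemma~\ref{torus} now yields $d(y,\cC)\le2$, which is a contradiction. The last assertion follows from Lemmas~\ref{core} and \ref{rootcore}.
\end{proof}

We are left with $\PSL_2(q)$, $\Sz(q)$ and $\Ree(q)$, and we regard $\PSL_2(5)$ as $\PSL_2(4)$. We use their subgroups and centralizers as described in \cite{Huppert,Suzuki,Ward}. From now on a \emph{field automorphism} means an element of prime order in $G\setminus\wh S$. Its centralizer in $S$ contains a group of the same type over a subfield, with equality if it has odd order. For $x\in G^\#$, let $J(x)$ be the set of involutions of $S$ within distance $3$ of $x$.

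\begin{lemma}\label{rankone}
Suppose that the component of $x$ is not complete. If $S=\PSL_2(q)$ or $\Sz(q)$, assume that $d(x,\cI)\ge3$. If $S=\Ree(q)$, assume that $x$ commutes with no element of order $2$ or $3$ and with no field automorphism. Then $x$ commutes with an element $y\in S$ of prime order such that the following hold.
\begin{enumerate}
\item $A=C_S(y)$ has odd order. It is either a cyclic maximal torus, or a Sylow $p$-subgroup of $\PSL_2(q)$. If $S=\Ree(q)$, then $|A|=q\pm\sqrt{3q}+1$.
\item $y$ commutes with a field automorphism $\gamma$ of odd order.
\item $J(x)$ contains all $A$-conjugates of the involutions of $C_S(\gamma)$. If $A$ is a torus, it contains all involutions of $S$ which invert $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\langle x\rangle$ have prime order. Our assumptions give $y\in S$. Part (i) follows, once we note in the Ree case that $x$ has order prime to $6$ and so centralizes the involutions of any torus of order $q\pm1$ which it normalizes. The group $A$ is the centralizer in $S$ of each of its non-trivial elements. If $x\notin A$, then $C_G(y)>A$. If $x\in A$, we can choose $y$ anew in $A$ so that $C_G(y)>A$, since $A^\#$ is not a component. In either case $|C_G(y)|$ is odd.

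If $A$ is a torus, then Lemma~\ref{torus} gives (ii). Otherwise $A\le C_G(y)\le\mathrm{A\Gamma L}_1(q)$, so $C_G(y)$ splits over $A$ and (ii) holds again. The first part of (iii) is immediate. If $A$ is a torus, then $y$ is inverted by an involution of $C_S(\gamma)$. This involution inverts $A$, and all such involutions are $A$-conjugate.
\end{proof}

\begin{lemma}\label{L2odd}
If $S=\PSL_2(q)$ with $q\ge7$ odd, then every component has diameter at most $8$.
\end{lemma}

\begin{proof}
By \cite{BBPRlin} and Lemma~\ref{BFlemma}, two involutions are at distance at most $4$, and at most $3$ if $q>13$. So we may assume that some $x$ is as in Lemma~\ref{rankone}. Then $q\ge27$, and every vertex outside the complete components is within distance $3$ of $\cI$. It therefore suffices to show that $d(t',J(x))\le2$ for each involution $t'\in S$.

Lift involutions $t$ and $t'$ to $\SL_2(q)$ and put $c=\tr(tt')$. The matrix $tt'-t't$ has determinant $4-c^2$ and anticommutes with $t$ and $t'$. Hence $d(t,t')\le2$ if $\chi(4-c^2)=1$, where $\chi$ is the quadratic character of $\GF(q)$. We examine the values of $c$ for $t\in J(x)$.

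Suppose that $A$ is unipotent. Choose $t\in C_S(\gamma)$ not normalizing $A$. As $t$ runs through its $A$-conjugates, $c$ runs through the values of a non-constant polynomial of degree at most $2$.

Suppose that $A$ is a torus of order $(q-\epsilon)/2$, inverted by the involution $w$. Diagonalize its preimage over $\GF(q^2)$, let $\alpha$ and $\alpha'$ be the diagonal entries of $wt'$, and put $n=\alpha\alpha'\in\GF(q)$. The involutions inverting $A$ give the values $c=\alpha\lambda+\alpha'\lambda^{-1}$ with $\lambda^{q-\epsilon}=1$. If $n=1$, then $wt'$ is triangular. So $t'$ interchanges the eigenlines of $A$, and $t'\in J(x)$. If $n=0$, then either $c=0$, which suffices, or all non-zero values occur. Otherwise every $c$ with $\chi(c^2-4n)=\epsilon$ occurs.

Thus we may assume that every $c$ with $\chi(h(c))=1$ occurs, where $h$ is a square-free polynomial of degree $1$ or $2$ and $(4-X^2)h$ is not a constant multiple of a square. By Weil's bound,
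$$\sum_{c\in\GF(q)}\bigl(1+\chi(4-c^2)\bigr)\bigl(1+\chi(h(c))\bigr)\ge q-2-3\sqrt q>8.$$
The roots of $(4-X^2)h$ contribute at most $8$. So there is a value of $c$ as required.
\end{proof}

\begin{lemma}\label{even}
Let $S=\PSL_2(q)$ or $\Sz(q)$ with $q$ even. Every component has diameter at most $9$. The diameters are at most $8$ if $G=S$, if $S=\PSL_2(q)$, or if the following condition holds.
\begin{itemize}
\item[(S)] For any two tori $A$ and $A'$ of $\Sz(q)$, each of order $q\pm\sqrt{2q}+1$, there are involutions $t$ and $t'$ inverting $A$ and $A'$ respectively with $(tt')^5=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G=S$, the components come from the Sylow $2$-subgroups and the tori, and they have diameter at most $2$. So let $G>S$. A field automorphism centralizes involutions in two different Sylow $2$-subgroups of $S$. Moreover $S$ is transitive on the pairs $(t,U)$, where $U$ is a Sylow $2$-subgroup and $t\in S\setminus U$ is an involution. Hence
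\begin{equation}\label{near}
d(t,Z(U)^\#)\le2\quad\text{for all involutions $t\in S$ and all such $U$.}
\end{equation}
With Lemma~\ref{BFlemma}, this shows that any two members of $\cI$ are at distance at most $3$. Lemma~\ref{rankone} now gives the bound $9$. For the bound $8$ we need $d(J(x),J(x'))\le2$ when both $x$ and $x'$ are as in that lemma. Let $y,A,\gamma$ and $y',A',\gamma'$ be the corresponding data.

Suppose that $|A|=q-1$. Then $A$ normalizes exactly two Sylow $2$-subgroups, and $\gamma$ normalizes each of them. If $U$ is one of these, then $\gamma$ centralizes an element of $Z(U)^\#$, and $A$ is transitive on $Z(U)^\#$. Thus $Z(U)^\#\subseteq J(x)$, and (\ref{near}) applies. So we may assume that $A$ and $A'$ are distinct non-split tori.

If $S=\SL_2(q)$, then $y$ and $y'$ have no common eigenvector, and so $m=yy'-y'y$ is invertible. As $m$, $my$ and $my'$ have trace zero, $m$ represents an involution of $S$ inverting $y$ and $y'$. It lies in $J(x)\cap J(x')$. If $S=\Sz(q)$, take $t$ and $t'$ from (S). Then $\langle t,t'\rangle$ is conjugate to a subgroup of $\Sz(2)$, so it is centralized by a field automorphism.
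\end{proof}

\begin{lemma}\label{ree}
Let $S=\Ree(q)$ with $q\ge27$. Every component has diameter at most $9$. The diameters are at most $8$ if $G=S$ or if the following condition holds.
\begin{itemize}
\item[(R)] For any torus $A$ of order $q\pm\sqrt{3q}+1$ and any Sylow $2$-subgroup $E$ of $S$, there are involutions $t$ inverting $A$ and $t'\in E$ which commute with a common involution.
\end{itemize}
\end{lemma}

\begin{proof}
The group $S$ is $2$-transitive on its Sylow $3$-subgroups. If $U$ and $U'$ are two of them, then $\Omega_1(U)$ is abelian and $N_S(U)\cap N_S(U')$ is transitive on $Z(U)^\#$. The involution in this intersection centralizes non-trivial elements of $\Omega_1(U)$ and of $\Omega_1(U')$. So two elements of order $3$ in $S$ are at distance at most $4$.

Involutions and field automorphisms commute with elements of order $3$ in $S$. Hence two vertices, each commuting with an element of order $2$ or $3$ or with a field automorphism, are at distance at most $8$. Lemma~\ref{rankone} applies to any other vertex outside the complete components. In particular, we are done if $G=S$.

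Let $G>S$. Every element of order $2$ or $3$ in $S$ is conjugate into $\Ree(3)$. So every vertex outside the complete components is within distance $2$ of a field automorphism, and hence within distance $3$ of some $Z(U)^\#$. By the transitivity above, for $z\in Z(U)^\#$ and any $U'$ there is a field automorphism centralizing $z$ and an element of $Z(U')^\#$. This gives the bound $3+3+3$.

Finally, let $x$ be as in Lemma~\ref{rankone} and let $x'$ be within distance $2$ of a field automorphism $\gamma'$. Then $C_S(\gamma')$ contains a Sylow $2$-subgroup $E$ of $S$, and $E^\#\subseteq J(x')$. So (R) gives $d(x,x')\le8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
By Lemmas~\ref{fitting} and \ref{layer}, $G$ is almost simple. By the classification of the finite simple groups, it is covered by one of Lemmas~\ref{alt}, \ref{small}, \ref{lie}, \ref{L2odd}, \ref{even} and \ref{ree}.
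\end{proof}

\section{The proof of Theorem~\ref{geometry}}

We verify (S) and (R) by finding surfaces to which Proposition~\ref{LW} applies, and we take $\bG$ as in that proposition. Let $\bT$ be the maximal torus of $\bG$ with $\bT^\sigma=A$. The elements inverting $\bT$ are involutions, and they form a $\sigma$-stable coset $\bI$ of $\bT$.

\begin{proposition}\label{S}
Condition {\rm(S)} holds if $q$ is large enough.
\end{proposition}

\begin{proof}
We may assume that $A\ne A'$. Then $\langle A,A'\rangle=S$. This group is absolutely irreducible on the natural module $(V,B)$ of $\mathrm{Sp}_4$, and it preserves no quadratic form polarizing to $B$. Define $\bT'$ and $\bI'$ from $A'$.

Choose eigenbases $(e_i)$ for $\bT$ and $(e'_j)$ for $\bT'$, indexed modulo $4$, with $B(e_i,e_{i+2})=B(e'_j,e'_{j+2})=1$. We number them so that the Frobenius map $\sigma^2$ sends $\langle e_i\rangle$ to $\langle e_{i+1}\rangle$ and $\langle e'_j\rangle$ to $\langle e'_{j-1}\rangle$. The elements of $\bI$ are the maps
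$$t=\sum_i x_iB(\,\cdot\,,e_i)e_i,\qquad (x_0,x_1,x_2,x_3)=(a,b,a^{-1},b^{-1}).$$
We use $x'_j$, $a'$ and $b'$ in the same way for $t'\in\bI'$. Put $M_{ij}=B(e_i,e'_j)$. The matrix $M$ is symplectic, and whether $M_{ij}$ vanishes depends only on $i+j$.

\medskip
\emph{Step 1. We may assume that all $M_{ij}$ are non-zero.}
Otherwise we can arrange that $M_{ij}=0$ for $i+j=0$. Then $B(e_0,e_1)=0$ reads $M_{02}M_{10}=M_{03}M_{11}$. If $M_{02}=0$, then $\langle e_0,e_2\rangle=\langle e'_1,e'_3\rangle$ is $S$-invariant, which is impossible. So $M_{10}$ and $M_{03}$ vanish together or not at all, and in the first case $M$ is monomial. Hence the remaining entries are non-zero.

Put $x_i=(M_{i,1-i}M_{i,3-i})^{-1}$ and $t=\sum x_iB(\,\cdot\,,e_i)e_i$. Then
$$B(te'_j,e'_{j+2})=1+1=0,\qquad B(te'_1,e'_2)=M_{02}/M_{03}+M_{11}/M_{10}=0,$$
and likewise $B(te'_j,e'_{j+1})=0$ for all $j$. Thus $t$ interchanges opposite eigenlines of both tori. So $t^2$ centralizes $S$ and is a scalar, and a multiple of $t$ lies in $\bI\cap\bI'$. This intersection has only one point, as $C_\bG(S)=1$. That point is therefore in $S$, and (S) holds with $t=t'$.

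\medskip
\emph{Step 2. A non-degeneracy property.}
For $t'\in\bI'$, put $v(t')=\sum_j\sqrt{x'_j}\,e'_j$ and let $\Lambda(t')$ be the fixed space of $t'$. Then $B(t'u,u)=B(u,v(t'))^2$ for $u\in V$. The group $C_\bG(t')$ is the unipotent radical of the stabilizer of the isotropic flag $\langle v(t')\rangle\subset\Lambda(t')$.

Let $Q'$ be the $\bT'$-invariant quadratic form polarizing to $B$. It vanishes at $v(t')$. If it vanished at one $e_i$, then applying $\sigma^2$ shows that it would vanish at all of them, and it would be $S$-invariant. Hence
\begin{equation}\label{nondeg}
Q'(e_0)=M_{00}M_{02}+M_{01}M_{03}\ne0,
\end{equation}
and $\langle v(t')\rangle$ is never $\bT$-invariant. Now $\sigma$ stabilizes $\bT$ and $\bI'$, and it interchanges the two classes of maximal parabolic subgroups. It follows that $\Lambda(t')$ is never $\bT$-invariant either.

\medskip
\emph{Step 3. The surface.}
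Set
$$P_i=M_{i0}^2a'+M_{i2}^2/a',\qquad R_i=M_{i1}^2b'+M_{i3}^2/b',\qquad L_i=P_i+R_i,$$
so that $L_i=B(e_i,v(t'))^2$. By the Cauchy--Binet formula, $tt'$ has characteristic polynomial $X^4+h_1X^3+h_2X^2+h_1X+1$, where
$$h_1=\sum_ix_iL_i,\qquad h_2=\sum_ix_ix_{i+1}(P_iR_{i+1}+P_{i+1}R_i).$$
Here the minors involving a pair of opposite indices have cancelled because $M$ is symplectic.

Let $Y\subseteq\bI\times\bI'$ be given by $h_1=h_2=1$. This says that $tt'$ is regular of order $5$, so $Y$ is $\sigma$-stable. The derivations $a'\partial/\partial a'$ and $b'\partial/\partial b'$ both fix $h_2$, and their sum fixes $h_1$. So the corresponding Jacobian is $h_1h_2$, and $Y\to\bI$ is \'etale.

As Laurent polynomials in $a'$ and $b'$, the functions $h_1+1$ and $h_2+1$ are supported on the polygons with vertices $(\pm1,0),(0,\pm1)$ and $(\pm1,\pm1)$ respectively. These have mixed area $8$. By Bernstein's theorem \cite[Section 5.5]{Fulton}, a pair of equations with these supports has at most $8$ isolated solutions. As the polygons have no parallel edges, there are exactly $8$, counted with multiplicity, whenever all coefficients at the vertices are non-zero. In particular, $Y$ has degree at most $8$ over $\bI$.

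\medskip
\emph{Step 4. Some irreducible component of $Y$ has degree at least $5$ over $\bI$.}
Put $s=1/a$ and allow $s=0$. Let $\ov Y$ be defined by the vanishing of
\begin{align*}
f_1&=s(h_1+1)=L_0+s(bL_1+b^{-1}L_3+1)+s^2L_2,\\
f_2&=s(h_2+1)=bm_1+b^{-1}m_3+s+s^2(\cdots),
\end{align*}
where $m_i=P_0R_i+P_iR_0$. Since $m_i\equiv P_0L_i$ modulo $L_0$, the part of $\ov Y$ with $s=0$ is the union of
$$C_1:\ P_0=R_0=0\qquad\text{and}\qquad C_2:\ L_0=0,\ b^2L_1=L_3.$$

The equations of $C_1$ determine a single point $t'_*\in\bI'$, with multiplicity $4$, and leave $b$ free. They say that $e_0\in\Lambda(t'_*)$. If $L_i(t'_*)=0$ for $i=1$ or $3$, then $v(t'_*)\in\langle e_0,e_i\rangle$. This forces $v(t'_*)\in\langle e_0\rangle$ or $\Lambda(t'_*)=\langle e_0,e_i\rangle$, contrary to Step 2. Hence $C_1$ and $C_2$ meet.

Next, $(a',b')\mapsto(u,u')=(a'b',a'/b')$ is a bijective isogeny of tori, and
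$$a'L_0=M_{00}^2uu'+M_{01}^2u+M_{03}^2u'+M_{02}^2.$$
By (\ref{nondeg}), the curve $L_0=0$ is irreducible. By Step 2, $L_0$, $L_1$ and $L_3$ have no common zero. So $C_2$ is a purely inseparable cover of the open subset $L_1L_3\neq0$ of this curve, and it is an irreducible curve. It follows that $\ov Y$ is a complete intersection of dimension $2$, whose irreducible components are the closures of those of $Y$.

Every monomial of $bm_1+b^{-1}m_3$ has odd degree in each of $b$, $a'$ and $b'$. Hence $df_2=ds$ along $C_2$. Also $dL_0=P_0\,da'/a'+R_0\,db'/b'$ is non-zero on $C_2\setminus C_1$. Thus $\ov Y$ is smooth along $C_2\setminus C_1$, and a unique irreducible component $Y_0$ of $\ov Y$ contains $C_2$.

Suppose that $C_1\not\subseteq Y_0$. As $Y$ is smooth, $Y_0$ then meets the union of the other irreducible components in a finite set, and this set contains $C_1\cap C_2$. That contradicts Hartshorne's theorem \cite{Hartshorne} that a complete intersection is locally connected in codimension one. Therefore $C_1\subseteq Y_0$.

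Finally consider the fibre of $\ov Y$ over the generic point of the line $s=0$. It is given by $L_0=bm_1+b^{-1}m_3=0$. The vertex coefficients of $L_0$ are non-zero by Step 1. Suppose that the coefficient of $x'_jx'_{j+1}$ vanishes in both $m_1$ and $m_3$. Then some non-zero vector of $\langle e'_j,e'_{j+1}\rangle$ is orthogonal to $e_0$, $e_1$ and $e_3$. This vector spans $\langle e_0\rangle$, and so $M_{0j}=0$, contrary to Step 1. Thus the fibre has length $8$. As $C_1$ contributes $4$, so does $C_2$. The fibre of $Y_0$ therefore has length at least $4+1$, and Step 4 is proved.

\medskip
Only one irreducible component of $Y$ can have more than four points over a general point of $\bI$. So that component is $\sigma$-stable, and Proposition~\ref{LW} provides the required pair $(t,t')$.
\end{proof}

\begin{proposition}\label{R}
Condition {\rm(R)} holds if $q$ is large enough.
\end{proposition}

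\begin{proof}
Let $V$ be the $7$-dimensional orthogonal module for $\bG$, with form $(\ ,\ )$. Its weights are $0$ and the six short roots, and we write $e_\alpha$ for a vector of weight $\alpha$. Fix $w\in\bI\cap S$ and identify $\bT$ with $\bI$ by $\tau\mapsto\tau w$.

The group $E$ is elementary abelian of order $8$, and $V$ is an orthogonal sum of lines affording its seven non-trivial characters. So no non-zero vector $e$ satisfies $(e,t'e)=0$ for all $t'\in E$. Applying this to an isotropic weight vector, we find $t'\in E^\#$ such that $\tr(tt')$ is a non-constant function of $t\in\bI$.

The closure of the image of $\bI t'$ in the variety of semisimple classes is irreducible, $\sigma$-stable and not a point. The non-regular classes form two irreducible curves, which $\sigma$ interchanges. Hence $tt'$ is regular semisimple for all $t$ in a dense open subset of $\bI$. For such $t$, the group $C_\bG(tt')$ is a torus inverted by $t$ and $t'$, and so its three involutions commute with both. Let
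$$Y=\{(t,z)\mid t\in\bI,\ tt'\text{ regular semisimple},\ z\in C_\bG(tt')\text{ an involution}\}.$$
This is a $\sigma$-stable \'etale cover of degree $3$ of an open subset of $\bI$. If $Y$ has a $\sigma$-stable irreducible component, then Proposition~\ref{LW} gives (R). So assume that $Y$ consists of three sections which $\sigma$ permutes cyclically. We show that $t'\in\bI$, in which case (R) holds with $t=t'$.

On $C_V(z)$ the element $tt'$ has eigenvalues $1$, $\lambda$ and $\lambda^{-1}$. On the three sections, $\lambda+\lambda^{-1}$ defines rational functions $\mu_1,\mu_2,\mu_3$ on $\bT$. The characteristic polynomial of $tt'$ is $(X-1)\prod_k(X^2-\mu_kX+1)$. So the $\mu_k$ are integral over the coordinate ring of $\bT$, and they are Laurent polynomials. The three values of $\lambda$ may be chosen with product $1$, and hence
\begin{equation}\label{fricke}
\mu_1^2+\mu_2^2+\mu_3^2-\mu_1\mu_2\mu_3=4.
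\end{equation}

The map $\sigma^2$ acts on the character lattice as $q\rho$, where $\rho$ is a rotation of order $6$. Thus $\rho$ permutes the Newton polygons $\Pi_k$ of the $\mu_k$ cyclically. In particular $\Pi_k=-\Pi_k$, and $\Pi_k\ne\{0\}$ by the choice of $t'$. Let $\Delta$ be the convex hull of the short roots. The product $\mu_1\mu_2\mu_3$ is a linear combination of the traces of $tt'$ on $\bigwedge^jV$ for $j\le3$. So $\Pi_1+\Pi_2+\Pi_3\subseteq2\Delta$.

If $v$ is a vertex of $\Pi_1$, this sum contains $\sum_{k=0}^2\rho^k[-v,v]$, which is the hexagon with vertices $2\rho^iv$. Therefore $v$ is a short root, the hexagon is $2\Delta$, and $\Pi_1=[-v,v]$. We conclude that
$$\mu_k=a_kx_k+b_k+c_kx_k^{-1},\qquad a_kc_k\ne0,$$
where $x_1,x_2,x_3$ are short roots, written multiplicatively, with product $1$.

In (\ref{fricke}), the coefficient of $x_1x_2^{-1}$ gives $b_3=0$. The coefficients of $x_1^{2}$ and $x_1^{-2}$ give $a_1=c_2c_3$ and $c_1=a_2a_3$. With the symmetric relations we obtain $b_k=0$ and $a_kc_k=a_1a_2a_3=1$. After replacing $w$ by another element of $\bI$, we may thus assume that $\mu_k=x_k+x_k^{-1}$. Put $g=wt'$. Then $\tau g$ and $\tau$ have the same characteristic polynomial for every $\tau\in\bT$.

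Scale the weight vectors to be orthonormal for the symmetric form $(u,wu')$. The map $g$ is self-adjoint for this form, so its matrix is symmetric. We compare coefficients in the traces of $\tau g$ and $\tau$ on $\bigwedge^jV$. For $j=1$ we find that all diagonal entries of $g$ are $1$.

Let $\alpha$ be a short root and let $\beta$ and $\delta$ be the two short roots adjacent to it. The long root $\alpha+\beta$ is a sum of two weights in only one way, so $g_{\alpha\beta}=0$, and similarly $g_{\alpha\delta}=0$. The only expression of $2\alpha$ as a sum of three distinct weights is $\alpha+\beta+\delta$, so $g_{\beta\delta}=0$. The expressions of $\alpha$ as a sum of two weights are $\alpha+0$ and $\beta+\delta$, so $g_{\alpha0}=0$. As these statements hold for every $\alpha$, we have $ge_\alpha=e_\alpha+g_{\alpha,-\alpha}e_{-\alpha}$. This vector is isotropic, whence $g_{\alpha,-\alpha}=0$. Therefore $g=1$ and $t'\in\bI$.
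\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometry}]
The upper bound follows from Lemmas~\ref{even} and \ref{ree} and Propositions~\ref{S} and \ref{R}.

Now let $r\ge11$ be a prime congruent to $3$ modulo $8$. Put $q=2^r$, $S=\Sz(q)$ and $G=\Aut(S)$. Let $A=\langle x\rangle$ be a torus of order $q-\sqrt{2q}+1$. This order is a proper multiple of $5$, and we let $y\in A$ have order $5$. Each field automorphism has centralizer $\Sz(2)$ in $S$, a Frobenius group of order $20$, and one of them centralizes $y$. So $x$ and its conjugates lie in the component containing $\cI$.

Let $X_j$ be the set of elements of prime order within distance $j$ of $x$. Then $X_1\subseteq A$. The elements of $X_2\setminus X_1$ are the field automorphisms centralizing $y$, and those of $X_3\setminus X_2$ are the involutions inverting $A$.

Let $\Sigma$ be the set of Sylow $2$-subgroups of $S$ which contain an involution inverting $A$. There are $q^2+1$ Sylow $2$-subgroups, and $|\Sigma|^2\le|A|^2<q^2+1$. By averaging, $\Sigma\cap\Sigma^g=\emptyset$ for some $g\in S$.

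Suppose that $d(x,x^g)\le7$. Then some $v\in X_3$ commutes with some $v'\in X_3^g$. If either has odd order, then the other lies in $X_3\cap X_3^g$, and we may take $v=v'$. If now $v$ and $v'$ are involutions, they lie in a common member of $\Sigma$ and $\Sigma^g$. Otherwise $v=v'$ either lies in $A\cap A^g$ or is a field automorphism centralizing both $y$ and $y^g$. Both alternatives give $A=A^g$. In every case we contradict the choice of $g$. Hence $d(x,x^g)\ge8$.
\end{proof}

Only finitely many almost simple groups have a given socle, so Theorems~\ref{groups} and \ref{geometry} together prove Theorem~\ref{main}.

\end{document}
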